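\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\refname}{Bibliography}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\VIP}{\mathrm{VIP}}
\newcommand{\RP}{\mathbf{RP}}

\title{$\IP_r^*$-recurrence of nilsystems via the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Bergelson and Leibman says that a minimal system is an inverse limit of nilsystems exactly when each of its sets of returns is an $\IP_r^*$-set for some $r$, and that these sets then have a polynomial version of the same property. We give a short proof that nilsystems have this recurrence property, in its full polynomial and uniform form. The proof is one induction on the length of a filtration, and its only combinatorial tool is the pigeonhole principle. It needs no partition theorem, generalized polynomials, coordinates or spaces of cubes. The converse is deduced, as before, from the structure theorem of Host, Kra and Maass.
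\end{abstract}

\section{Introduction}

By a \emph{system} $(X,T)$ we mean a compact space $X$ with a metric $\rho$, together with a homeomorphism $T$ of $X$. Its \emph{sets of returns} are the sets $R_U(x)=\{n\in\Z: T^nx\in U\}$, where $x\in X$ and $U$ is a neighborhood of $x$. Some classes of systems can be recognized from the way these sets meet sets of finite sums. For integers $n_1,n_2,\dots$ and a finite set $\alpha$ of indices, write $n_\alpha=\sum_{i\in\alpha}n_i$. A set $E\subseteq\Z$ is called
\begin{itemize}
\item an \emph{$\IP^*$-set} if for every infinite sequence $(n_i)$ it contains some $n_\alpha$ with $\alpha\ne\emptyset$;
\item an \emph{$\IP_r^*$-set} if the same holds for every sequence $n_1,\dots,n_r$ of length $r$;
\item an \emph{$\IP_0^*$-set} if it is an $\IP_r^*$-set for some $r$.
\end{itemize}
A system is \emph{$\IP^*$-recurrent}, or \emph{$\IP_0^*$-recurrent}, if all its sets of returns are of the corresponding type. The first property was identified by Furstenberg.

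\begin{theorem}[{\cite[Theorem 9.11]{F}}]\label{T:F}
The $\IP^*$-recurrent systems are the distal ones, that is, those in which $\inf_n\rho(T^nx,T^ny)>0$ whenever $x\neq y$.
\end{theorem}

A rotation of a compact abelian group has the second, stronger property for a simple reason. If $r$ is large, two of the points $T^{n_1+\dots+n_j}x$, $0\le j\le r$, are close to each other, and hence $T^{n_{i+1}+\dots+n_j}x$ is close to $x$ for some $i<j$. The purpose of this note is to show that this argument, iterated, handles all nilsystems.

A \emph{nilmanifold} is a space $X=G/\Gamma$, where $G$ is a nilpotent Lie group, not necessarily connected, and $\Gamma$ is a discrete cocompact subgroup. Translation by an element of $G$ makes $X$ a \emph{nilsystem}. Following \cite{BL3}, we call the inverse limit of a sequence of nilsystems, with no bound on their nilpotency classes, a \emph{pre-nilsystem}. The main theorem of Bergelson and Leibman is the following.

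\begin{theorem}[{\cite[Theorem 0.2]{BL3}}]\label{T:IP}
{\rm(i)} Pre-nilsystems are $\IP_0^*$-recurrent.

{\rm(ii)} If a system is $\IP_0^*$-recurrent, then it is a disjoint union of pre-nilsystems.
\end{theorem}

They obtained (i) in a stronger, polynomial form. Let $\cF(A)$ be the set of subsets of a finite set $A$, and let $[1,r]=\{1,\dots,r\}$. For $\varphi\colon\cF(A)\to\Z^l$ and disjoint $\alpha,\beta\subseteq A$ put $D_\beta\varphi(\alpha)=\varphi(\alpha\cup\beta)-\varphi(\alpha)$. The mapping $\varphi$ is \emph{polynomial of degree $\le d$} if $D_{\beta_0}\cdots D_{\beta_d}\varphi=0$ for all pairwise disjoint $\beta_0,\dots,\beta_d$. A set $E\subseteq\Z^l$ is a \emph{$\VIP_{d,r}^*$-set} if every such $\varphi$ on $\cF([1,r])$ with $\varphi(\emptyset)=0$ takes a value in $E$ at some nonempty $\alpha$. For $d=l=1$ these are the $\IP_r^*$-sets. A \emph{polynomial sequence of naive degree $\le a$} in $G$ is a mapping
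\[
g(n)=T_1^{p_1(n)}\cdots T_b^{p_b(n)},\qquad n\in\Z^l,
\]
where $T_i\in G$ and the $p_i\colon\Z^l\to\Z$ are polynomials of degree $\le a$.

\begin{theorem}[{\cite[Theorem 0.5]{BL3}}]\label{T:nil}
Fix a nilmanifold $X=G/\Gamma$ with a metric $\rho$, numbers $a,d\in\N$, and $\eps>0$. There is $r\in\N$ such that
\[
\{n\in\Z^l:\rho(g(n)x,x)<\eps\}
\]
is a $\VIP_{d,r}^*$-set for all $x\in X$, all $l\in\N$, and all polynomial sequences $g\colon\Z^l\to G$ of naive degree $\le a$ such that $g(0)$ acts trivially on $X$.
\end{theorem}

Call a system \emph{$\VIP_0^*$-recurrent} if, for every $d$, each of its sets of returns is a $\VIP_{d,r}^*$-set for some $r$. Every set of returns of an inverse limit contains a set of returns of one of its terms. So Theorem~\ref{T:nil} gives Theorem~\ref{T:IP}(i), and together with Theorem~\ref{T:IP}(ii) it gives the next statement.

\begin{theorem}[{\cite[Theorem 0.6]{BL3}}]\label{T:VIP}
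Pre-nilsystems are $\VIP_0^*$-recurrent. If a system is $\VIP_0^*$-recurrent, then it is a disjoint union of pre-nilsystems.
\end{theorem}

The proof of Theorem~\ref{T:nil} in \cite{BL3} expresses the Malcev coordinates of an orbit as generalized polynomials, using \cite{BL2}. It then establishes a Diophantine theorem for generalized polynomials by means of the polynomial Hales--Jewett theorem \cite{BL1} and Ramsey's theorem. (We do not need that auxiliary theorem and do not reprove it.)

A second route, to the linear statement, is implicit in the work of Huang, Shao and Ye \cite[Chapter 8]{HSY}. They showed that a point of a minimal system has $\IP_0^*$ sets of returns if and only if no other point is regionally proximal to it of all orders. To get Theorem~\ref{T:IP}(i) in this way, one needs the partition theorem for finite sums of Folkman, Rado and Sanders, and the theorem that a cube in a nilmanifold is determined by all but one of its vertices \cite[Theorem 1.2]{HKM}. There are also related results that bound the gaps in $\alpha$ instead of the number of generators. They are due to Konieczny \cite{K}, who works with cube groups, and to Cao and Zhao \cite{CZ}, who work with Ellis groups and ultrafilters.

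Our proof of Theorem~\ref{T:nil} uses none of these tools. All it takes from the theory of nilmanifolds is the basic fact that $\Gamma$ meets each term of the lower central series in a cocompact subgroup. The idea is as follows. The induction hypothesis supplies a block of indices whose addition moves $m$ prescribed points of the orbit by nearly the same \emph{central} translation. We choose $m$ such blocks, one after another. Along unions of consecutive blocks the orbit then behaves like the orbit of a rotation, and the argument for rotations applies.

The group to which we apply the induction hypothesis is an $m$-fold version of the group $G^{\square}$ that Green and Tao use to lower the degree in \cite[Section 7]{GT}. The ``words'' defined below are products of the usual generators of the Host--Kra cube groups (see \cite{HK}); for polynomial mappings from finite sets to filtered groups, see \cite{Z,K}. Choosing blocks successively and then applying the pigeonhole principle is a pattern familiar from proofs of van der Waerden's theorem, such as the one in \cite{FW}.

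Section~\ref{S:words} contains the proof of Theorem~\ref{T:nil}. In Section~\ref{S:conv} we prove Theorem~\ref{T:IP}(ii). For that part we claim no new idea: it is a condensed form of the deduction in \cite{BL3}, and it rests on the same structure theorem of Host, Kra and Maass.

\section{Returns of words in a filtered group to a neighborhood of a cocompact subgroup}\label{S:words}

Let $G$ be a topological group and $\Gamma$ a subgroup. By a \emph{filtration of length $s\geq0$} for $(G,\Gamma)$ we mean a sequence of closed subgroups $G=G_1\supseteq G_2\supseteq\cdots$ with $G_{s+1}=\{1\}$ such that, for all $i,j$,
\begin{itemize}
\item[(F1)] $[G_i,G_j]\subseteq G_{i+j}$;
\item[(F2)] $G_j=C_j\,(\Gamma\cap G_j)$ for some compact set $C_j\subseteq G_j$.
\end{itemize}
By (F1), each $G_j$ is normal and $G_s$ is central. For $W\subseteq G$ we write $W^m$ for the product set $W\cdots W$ and $W^{\times m}$ for the Cartesian power.

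A \emph{word} on a finite set $A$ is a mapping $g\colon\cF(A)\to G$ of the form
\begin{equation}\label{E:word}
g(\alpha)=\prod_{t\,:\,u_t\subseteq\alpha}c_t ,
\end{equation}
where $u_1,\dots,u_N$ are nonempty subsets of $A$, not necessarily distinct, and $c_t\in G_{|u_t|}$. The factors are taken in increasing order of $t$. In particular $g(\emptyset)=1$. The basic example is $g(\alpha)=T^{n_\alpha}=\prod_{i\in\alpha}T^{n_i}$.

We will also meet products \eqref{E:word} that have \emph{constant} factors, that is, factors with $u_t=\emptyset$. The identity $cc'=c'(c'^{-1}cc')$ lets us move these to the left, where their product is $g(\emptyset)$. Thus:
\begin{itemize}
\item[$(*)$] \emph{If $g(\emptyset)=1$, the constant factors can be deleted, at the price of replacing each of the other $c_t$ by a conjugate that does not depend on $\alpha$.}
\end{itemize}

The following groups will carry the induction. Given a filtration of length $s\ge1$ and $m\in\N$, put
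\[
H_j=\bigl\{(g_1,\dots,g_m)\in G_j^{\times m}:\ g_1G_{j+1}=\dots=g_mG_{j+1}\bigr\}.
\]
Then $H_j\supseteq G_{j+1}^{\times m}\supseteq H_{j+1}$ and $H_s=\{(z,\dots,z):z\in G_s\}$. Each $H_j$ is closed. It is also normal in $G^{\times m}$, because conjugation does not change an element of $G_j$ modulo $G_{j+1}$.

\begin{lemma}\label{L:H}
The images of the groups $H_j$ in $H_1/H_s$ form a filtration of length $s-1$ for $H_1/H_s$ and the image of $H_1\cap\Gamma^{\times m}$.
\end{lemma}

\begin{proof}
It suffices to check (F1) and (F2) before passing to the quotient. Modulo $G_{i+j+1}$, the group $G_{i+1}$ commutes with $G_j$, and $G_{j+1}$ commutes with $G_i$. So for $a\in G_i$ and $b\in G_j$, the coset $[a,b]G_{i+j+1}$ depends only on $aG_{i+1}$ and $bG_{j+1}$. This gives $[H_i,H_j]\subseteq H_{i+j}$.

Now let $(g_1,\dots,g_m)\in H_j$. Write $g_1=c\gamma$ with $c\in C_j$ and $\gamma\in\Gamma\cap G_j$. Each $c^{-1}g_i\gamma^{-1}$ lies in $G_{j+1}$, so it equals $c_i\gamma_i$ with $c_i\in C_{j+1}$ and $\gamma_i\in\Gamma\cap G_{j+1}$. Hence
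\[
(g_1,\dots,g_m)=(cc_1,\dots,cc_m)\,(\gamma_1\gamma,\dots,\gamma_m\gamma).
\]
The first factor lies in a fixed compact subset of $H_j$, and the second lies in $H_j\cap\Gamma^{\times m}$.
\end{proof}

\begin{theorem}\label{T:word}
Fix a filtration for $(G,\Gamma)$ and a neighborhood $U$ of $1$ in $G$. There is $r\in\N$ such that every word $g$ on an $r$-element set $A$ satisfies $g(\alpha)\in U\Gamma$ for some nonempty $\alpha\subseteq A$.
\end{theorem}

\begin{proof}
We use induction on the length $s$. If $s=0$, then $G$ is trivial. Let $s\ge1$, put $Z=G_s$, and choose a neighborhood $V$ of $1$ with $V^2\subseteq U$.

\medskip\noindent
\emph{Step 1. There is $m\in\N$ such that for any $w_0,\dots,w_m\in Z$ we have $w_i^{-1}w_j\in V\Gamma$ for some $i<j$.}

Take an open $V_0\ni1$ with $V_0^{-1}V_0\subseteq V$, and cover $C_s$ by finitely many, say $m$, left translates of $V_0$. Write $w_i=e_i\gamma_i$ with $e_i\in C_s$ and $\gamma_i\in\Gamma\cap Z$. By the pigeonhole principle, some $e_i$ and $e_j$ with $i<j$ lie in the same translate. Then $w_i^{-1}w_j=e_i^{-1}e_j\,\gamma_i^{-1}\gamma_j\in V\Gamma$.

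\medskip
Fix this $m$ and a neighborhood $W$ of $1$ with $W^m\subseteq V$.

\medskip\noindent
\emph{Step 2. There is $q\in\N$ with the following property. If $g$ is a word on a set $A$, $R\subseteq A$ has $q$ elements, and $\alpha_1,\dots,\alpha_m\subseteq A\setminus R$, then there are a nonempty $\beta\subseteq R$ and an element $z\in Z$ such that}
\begin{equation}\label{E:step}
g(\alpha_i\cup\beta)\in Wz\,g(\alpha_i)\Gamma,\qquad i=1,\dots,m.
\end{equation}

Since $C_1$ is compact, there is a neighborhood $W_0$ of $1$ with $kW_0\subseteq Wk$ for all $k\in C_1$. Let $q$ be the number that the induction hypothesis gives for the filtration of Lemma~\ref{L:H} and the image of $H_1\cap W_0^{\times m}$ in $H_1/H_s$.

Given $g$, $R$ and the $\alpha_i$, choose $\gamma_i\in\Gamma$ with $k_i=g(\alpha_i)\gamma_i\in C_1$, and put
\[
h(\beta)=\bigl(k_i^{-1}\,g(\alpha_i\cup\beta)\,\gamma_i\bigr)_{i=1}^m,\qquad\beta\subseteq R.
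\]
We check that $h$ is a word on $R$ with respect to the groups $H_j$. Write $g$ as in \eqref{E:word} and put $v_t=u_t\cap R$. Let $\bar c_t\in G^{\times m}$ have $i$th coordinate $c_t$ if $u_t\setminus R\subseteq\alpha_i$, and $1$ otherwise. Then
\[
h(\beta)=(k_1,\dots,k_m)^{-1}\Bigl(\prod_{t\,:\,v_t\subseteq\beta}\bar c_t\Bigr)(\gamma_1,\dots,\gamma_m).
\]
Whenever $v_t\ne\emptyset$, we have $\bar c_t\in H_{|v_t|}$. Indeed, if $v_t=u_t$, then $\bar c_t=(c_t,\dots,c_t)$; otherwise $|u_t|>|v_t|$, and so $\bar c_t\in G_{|v_t|+1}^{\times m}$. All the other factors are constant, and $h(\emptyset)=1$. Since the $H_j$ are normal in $G^{\times m}$, it follows from $(*)$ that $h$ is a word.

The image of $h$ in $H_1/H_s$ is therefore a word too. By the choice of $q$, there is a nonempty $\beta\subseteq R$ with $h(\beta)\in W_0^{\times m}\,\Gamma^{\times m}H_s$. This means that for a single $z\in Z$ and all $i$ we have $k_i^{-1}g(\alpha_i\cup\beta)\in W_0z\Gamma$. Hence
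\[
g(\alpha_i\cup\beta)\in k_iW_0z\Gamma\subseteq Wzk_i\Gamma=Wz\,g(\alpha_i)\Gamma .
\]

\medskip\noindent
\emph{Step 3. The number $r=mq$ is as required.}

Split $A$ into sets $R_1,\dots,R_m$ of size $q$. We choose nonempty $\beta_j\subseteq R_j$ and $z_j\in Z$ successively for $j=1,\dots,m$. Write $\beta_{i,j}=\beta_{i+1}\cup\dots\cup\beta_j$, so that $\beta_{j,j}=\emptyset$. At stage $j$, apply Step 2 to $R_j$ and the sets $\beta_{0,j-1},\dots,\beta_{j-1,j-1}$, padding the list with empty sets if $j<m$. This gives $\beta_j$ and $z_j$ such that
\[
g(\beta_{i,j})\in Wz_j\,g(\beta_{i,j-1})\Gamma,\qquad 0\le i<j.
\]
As $g(\emptyset)=1$ and the $z_j$ are central, iteration yields
\[
g(\beta_{i,j})\in W^{j-i}z_{i+1}\cdots z_j\Gamma\subseteq Vz_{i+1}\cdots z_j\Gamma,\qquad 0\le i<j\le m.
\]
By Step 1, applied to $w_0=1$ and $w_j=z_1\cdots z_j$, there are $i<j$ with $z_{i+1}\cdots z_j\in V\Gamma$. Then $\beta_{i,j}\neq\emptyset$ and $g(\beta_{i,j})\in V^2\Gamma\subseteq U\Gamma$.
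\end{proof}

Now let $X=G/\Gamma$ be a nilmanifold, and let $L_1=G$, $L_{j+1}=[G,L_j]$ be the lower central series. We use the following standard fact: \emph{each $L_j$ is closed, and $\Gamma\cap L_j$ is cocompact in $L_j$.} It is due to Malcev \cite{M} for connected $G$; for the general case see \cite[2.11]{L} or \cite[Chapter 10]{HK}. Since $[L_i,L_j]\subseteq L_{i+j}$, it follows that for every $D\in\N$ the groups
\begin{equation}\label{E:filt}
G_j=L_{\lceil j/D\rceil}
\end{equation}
form a filtration for $(G,\Gamma)$, in which $G_j=G$ for $j\le D$.

\begin{proof}[Proof of Theorem~\ref{T:nil}]
Take the filtration \eqref{E:filt} with $D=ad$. By compactness there is a neighborhood $U$ of $1$ such that $\rho(ke\Gamma,k\Gamma)<\eps$ for all $k\in C_1$ and $e\in U$. Let $r$ be given by Theorem~\ref{T:word}. It depends only on $X$, $\rho$, $a$, $d$ and $\eps$. Let $x$ and $g(n)=T_1^{p_1(n)}\cdots T_b^{p_b(n)}$ be as in the statement, and let $\varphi\colon\cF([1,r])\to\Z^l$ be polynomial of degree $\le d$ with $\varphi(\emptyset)=0$.

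By M\"obius inversion, any mapping $\psi$ from $\cF([1,r])$ to an abelian group has a unique expansion $\psi(\alpha)=\sum_{u\subseteq\alpha}\widehat\psi(u)$. Here $\widehat\psi(u)$ is the value at $\emptyset$ of the iterated derivative of $\psi$ along the singletons of $u$. In particular, $\widehat\varphi(u)=0$ for $|u|>d$, so the coordinates of $\varphi$ are ordinary polynomials of degree $\le d$ in the variables $\xi_j=\mathbf 1_\alpha(j)$. Thus $p_i\circ\varphi$ is a polynomial of degree $\le D$ in these variables. Using $\xi_j^2=\xi_j$, we get
\[
p_i(\varphi(\alpha))=\sum_{u\subseteq\alpha,\ |u|\le D}n_{i,u}.
\]
The $n_{i,u}$ are integers, because the expansion is unique and $p_i\circ\varphi$ is integer-valued. So $g(\varphi(\alpha))$ is a product of the form \eqref{E:word}, possibly with constant factors, in which all $|u_t|\le D$.

Write $x=k\Gamma$ with $k\in C_1$. Since $g(0)x=x$, there is $\gamma\in\Gamma$ with $k^{-1}g(0)k\gamma=1$. By $(*)$, and because $G_j=G$ for $j\le D$, the mapping $\alpha\mapsto k^{-1}g(\varphi(\alpha))k\gamma$ is a word on $[1,r]$. By Theorem~\ref{T:word}, it takes a value in $U\Gamma$ at some nonempty $\alpha$. Then $g(\varphi(\alpha))x=ke\Gamma$ for some $e\in U$, and so $\rho\bigl(g(\varphi(\alpha))x,x\bigr)<\eps$.
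\end{proof}

\section{Minimal $\IP_0^*$-recurrent systems are pre-nilsystems}\label{S:conv}

It remains to prove Theorem~\ref{T:IP}(ii). Like \cite{BL3}, we rely on the following result of Host, Kra and Maass about the regionally proximal relations $\RP^{[d]}$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3, and Section 4]{HKM}}]\label{T:HKM}
Let $(X,T)$ be minimal and distal, and let $d\in\N$. Then $\RP^{[d]}$ is a closed invariant equivalence relation on $X$, and $X/\RP^{[d]}$ is the inverse limit of a sequence of $d$-step nilsystems. If $(x,y)\in\RP^{[d]}$ and $\delta>0$, then there are $x'\in X$ and $n_1,\dots,n_{d+1}\in\Z$ such that
\[
\rho(x',x)<\delta\qquad\text{and}\qquad\rho(T^{n_\alpha}x',y)<\delta\quad\text{for all nonempty }\alpha\subseteq[1,d+1].
\]
\end{theorem}

Let $(X,T)$ be $\IP_0^*$-recurrent. It is distal by Theorem~\ref{T:F}, and a distal system is a disjoint union of minimal subsystems \cite[corollary to Theorem 8.7]{F}. These subsystems are again $\IP_0^*$-recurrent, so it is enough to treat a minimal $X$.

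Suppose that a pair $(x,y)$ with $x\ne y$ lies in $\RP^{[d]}$ for every $d$. By distality, there is $\eps>0$ with $\rho(T^nx,T^ny)\ge3\eps$ for all $n$. The sets
\[
E_r=\bigl\{w\in X:\ \{n:\rho(T^nw,w)\le\eps\}\text{ is an $\IP_r^*$-set}\bigr\},\qquad r\in\N,
\]
cover $X$. They are closed, being intersections of finite unions of closed sets. By Baire's theorem, some $E_r$ has nonempty interior. By minimality, after applying a power of $T$ to the pair $(x,y)$, we may assume that $E_r$ contains the ball of some radius $\delta\le\eps$ about $x$. Theorem~\ref{T:HKM} with $d=r$ now gives $x'\in E_r$ and integers $n_i$ such that
\[
\rho(T^{n_\alpha}x',x')>3\eps-2\delta\ge\eps\quad\text{for all nonempty }\alpha\subseteq[1,r].
\]
This contradicts the definition of $E_r$.

Hence the factors $X/\RP^{[d]}$ separate the points of $X$, and so do the countably many nilsystems $N_1,N_2,\dots$ that occur in their representations as inverse limits. Let $Y_j$ be the image of $X$ in $N_1\times\dots\times N_j$. It is an orbit closure in a nilsystem, and any such orbit closure is itself a nilsystem (see \cite{L} or \cite[Section 2.3]{HKM}). The natural map from $X$ to the inverse limit of the $Y_j$ is continuous, equivariant, injective and, by compactness, surjective. Thus $X$ is a pre-nilsystem. This completes the proof of Theorems~\ref{T:IP} and~\ref{T:VIP}.\qed

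\end{document}
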